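\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of algebrability for backward shifts]{A short proof of the algebrability of the set of hypercyclic vectors for backward shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Falc\'o and Grosse-Erdmann on algebras of hypercyclic vectors for weighted backward shifts, both for coordinatewise multiplication and for the Cauchy product. All generators are perturbed by powers of a single vector, an $m$-th root of a preimage of the target. For the Cauchy product this root comes from the binomial series, and no estimate on the weights is needed.
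\end{abstract}

\maketitle

Let $T$ be an operator on a Fr\'echet algebra $X$, and let $HC(T)$ be the set of its hypercyclic vectors, those whose orbit under $T$ is dense. A non-zero subalgebra of $X$ contained in $HC(T)\cup\{0\}$ is a \emph{hypercyclic algebra}. One calls $HC(T)$ \emph{algebrable} if there is a hypercyclic algebra that is not finitely generated, and \emph{densely algebrable} if such an algebra can be taken dense in $X$.

The subject began with the differentiation operator $D$ on the space $H(\mathbb C)$ of entire functions. Aron, Conejero, Peris and Seoane-Sep\'ulveda \cite{ACPS} found functions all of whose powers are hypercyclic for $D$. Shkarin \cite{Sh} and Bayart and Matheron \cite[Theorem 8.26]{BM} obtained a hypercyclic algebra, and B\`es and Papathanasiou \cite{BP} proved that $HC(D)$ is densely algebrable. Independently, Falc\'o and Grosse-Erdmann \cite[Theorems 2.7 and 3.6]{FG} proved algebrability for large classes of weighted backward shifts on Fr\'echet sequence algebras, under coordinatewise multiplication and under the Cauchy product. Bayart, Costa J\'unior and Papathanasiou \cite[Theorems 1.2 and 1.3]{BCP} then replaced their inductive constructions by a Baire argument. They obtained dense algebras and, for the Cauchy product, weakened the hypotheses on both the space and the shift.

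The Cauchy product is the difficult case in \cite{FG} and in \cite{BCP}. Both proofs work with a block of coefficients and an isolated coefficient of higher index, whose sizes have to be balanced through estimates on products of weights. A further layer of choices is needed to separate the monomials in several generators.

Here we prove both theorems of \cite{FG}, with dense algebras, by an argument that avoids these two steps. First, we perturb the generators by powers $g,g^L,g^{L^2},\ldots$ of one vector $g$. For either product, this reduces the problem to finding a small $g$ such that $T^Ng^m$ is a given target, while certain other terms are negligible. Secondly, for the Cauchy product we take for $g$ the leading terms of the $m$-th root of a preimage of the target. Its coefficients are polynomials in quotients of weight products, and these quotients are eigenvalues of fixed continuous operators. That $g$ is small then follows from continuity, without any need to compute the polynomials.

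What is new is the proof; the statements are essentially those of \cite{FG,BCP}. Several ingredients are also known. The Baire argument is that of \cite[Lemma 3.1]{BP} and \cite[Theorem 2.1]{BCP}, which goes back to \cite{BM}. The exponents $1,L,L^2,\ldots$ are Kronecker's substitution. For coordinatewise multiplication, monomials are separated in this way in \cite{BCP} (with real exponents) and by Chen, Wang and Zhou \cite[Theorem 3.1]{CWZ}, and our argument in that case is essentially theirs. For the operator $D$, a block of coefficients whose $m$-th power has prescribed leading terms already occurs in \cite{ACPS,BM}; see also \cite{BCoP}. Our contribution is to apply the substitution to such a block, and to show by the eigenvalue argument that the block is small for every hypercyclic weighted shift.

Section \ref{notation} fixes the notation, and Section \ref{criterion} contains the reduction to one vector. The two products are treated in Sections \ref{pointwise} and \ref{cauchy}. The proofs use no result of the papers above, whose statements we cite by their numbers in the arXiv versions.

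\section{Notation and terminology}\label{notation}

Let $\omega$ be the space of all complex sequences $x=(x_n)_{n\geq0}$ with the product topology. We write $e_n$ for the unit sequences and $\varphi$ for their linear span. A \emph{Fr\'echet sequence algebra} is a subalgebra $X$ of $\omega$, for the coordinatewise or the Cauchy product, that is a Fr\'echet space under an increasing sequence $(\|\cdot\|_q)_{q\geq1}$ of submultiplicative seminorms and embeds continuously into $\omega$. Both products are commutative and are written as $xy$. Throughout, $(e_n)_n$ is assumed to be a basis of $X$, so that $\varphi$ is a dense subalgebra.

Given non-zero complex numbers $w_n$, $n\geq1$, the \emph{weighted backward shift} is defined by $B_wx=(w_1x_1,w_2x_2,\ldots)$. We always assume that it is a continuous operator on $X$. With $v_0=1$ and $v_n=w_1\cdots w_n$ we have
\begin{equation}\label{eq:iterate}
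(B_w^Nx)_j=\frac{v_{N+j}}{v_j}\,x_{N+j},\qquad N,j\geq0.
\end{equation}

Hypercyclicity enters only through the following standard fact; see \cite[Theorem 4.8]{GP} and \cite[Proposition 2.1]{FG}.

\begin{lemma}\label{lem:hc}
If $B_w$ is hypercyclic, then there is an increasing sequence $(p_n)_n$ of positive integers such that
\begin{equation}\label{eq:hc}
v_{p_n+j}^{-1}\,e_{p_n+j}\to0\quad\text{in $X$ as $n\to\infty$, for every $j\geq0$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in HC(B_w)$. Its orbit visits each of the non-empty open sets $\{y\in X:|v_jy_j|>1\text{ for }j\leq n\}$ infinitely often. By \eqref{eq:iterate} there is thus an increasing sequence $(p_n)_n$ with $|v_{p_n+j}|^{-1}<|x_{p_n+j}|$ for $j\leq n$. Since $(e_k)_k$ is a basis, $x_ke_k\to0$, and \eqref{eq:hc} follows.
\end{proof}

\section{Reduction to the powers of one vector}\label{criterion}

The hypothesis of the following criterion involves no multi-indices. We use the convention that $hg^0=h$.

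\begin{proposition}\label{prop:crit}
Let $T$ be an operator on a Fr\'echet sequence algebra $X$ with basis $(e_n)_n$. Suppose that every non-empty finite set $K$ of positive integers has an element $m$ with the following property: for each $y\in\varphi\setminus\{0\}$ there are vectors $g_n\in X$ and integers $N_n\geq0$ such that, as $n\to\infty$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ca} $g_n\to0$;
\item\label{cb} $T^{N_n}g_n^m\to y$, and $T^{N_n}g_n^k\to0$ for $k\in K\setminus\{m\}$;
\item\label{cc} $T^{N_n}(hg_n^k)\to0$ for $h\in\varphi$ and $0\leq k<\max K$.
\end{enumerate}
Then there is a dense sequence $(u_i)_{i\geq1}$ in $X$ such that $P(u_1,\ldots,u_d)\in HC(T)$ for every $d\geq1$ and every non-zero polynomial $P$ with $P(0)=0$. In particular, $HC(T)$ is densely algebrable.
\end{proposition}

\begin{proof}
Let $Y\subset\varphi\setminus\{0\}$ be countable and dense in $X$. For $u\in X^{\mathbb N}$ and $\alpha\in\mathbb N_0^d\setminus\{0\}$ we write $u^\alpha=u_1^{\alpha_1}\cdots u_d^{\alpha_d}$.

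Given $d\geq 1$ and a non-empty finite set $A\subset\mathbb N_0^d\setminus\{0\}$, fix an integer $L$ larger than all entries of the elements of $A$. Then
\[
\kappa(\alpha)=\alpha_1+\alpha_2L+\cdots+\alpha_dL^{d-1}
\]
is injective on $A$. The hypothesis, applied to $K=\kappa(A)$, provides a number $m=\kappa(\beta)$ with $\beta\in A$. For $y\in Y$ and $q\geq1$, let $G(A,y,q)$ be the open set of all $u\in X^{\mathbb N}$ such that, for some $N$,
\[
\|T^Nu^\beta-y\|_q<\tfrac1q\quad\text{and}\quad\|T^Nu^\alpha\|_q<\tfrac1q\ \text{ for }\alpha\in A\setminus\{\beta\}.
\]

This set is dense. Indeed, let $(h_i)_i\in\varphi^{\mathbb N}$, and put
\[
u_i=h_i+g_n^{L^{i-1}}\quad(i\leq d),\qquad u_i=h_i\quad(i>d).
\]
By \ref{ca}, $u\to(h_i)_i$ as $n\to\infty$. Multiplying out, we get for $\alpha\in A$
\[
u^\alpha=g_n^{\kappa(\alpha)}+\sum_{0\leq k<\kappa(\alpha)}h_{\alpha,k}\,g_n^k,
\]
where the $h_{\alpha,k}\in\varphi$ do not depend on $n$. So $u\in G(A,y,q)$ for large $n$, by \ref{cb} and \ref{cc}.

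The sets $\{u\in X^{\mathbb N}:\|u_i-y\|_q<1/q\text{ for some }i\}$ are also open and dense. By Baire's theorem, some $u$ belongs to all of these sets and to all the $G(A,y,q)$. The sequence $u$ is then dense in $X$. Let $x=\sum_{\alpha\in A}c_\alpha u^\alpha$ with all $c_\alpha\neq0$. For any $y\in Y$ and $q\geq1$ there is an $N$ with
\[
\|T^Nx-c_\beta y\|_q\leq\frac1q\sum_{\alpha\in A}|c_\alpha|.
\]
Since $c_\beta Y$ is dense, $x$ is hypercyclic.

Finally, if the algebra generated by the $u_i$ were finitely generated, we would have $u_{d+1}-Q(u_1,\ldots,u_d)=0$ for some $d$ and some polynomial $Q$ with $Q(0)=0$. But this vector has just been shown to be hypercyclic.
\end{proof}

\section{Sequence algebras under coordinatewise multiplication}\label{pointwise}

For this product we apply the criterion with $m=\min K$. The assumption on the space is the one introduced in \cite[Definition 2.2]{FG}.

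\begin{definition}
The basis $(e_n)_n$ has \emph{Property A} if for every $r\geq1$ there are $q\geq1$ and $C>0$ such that $\|e_n\|_r^2\leq C\|e_n\|_q$ for all $n\geq0$.
\end{definition}

\begin{example}\label{ex:A}
Property A holds with $q=r$ in $\ell^p$, $1\leq p<\infty$, in $c_0$, and in $\omega$ with the seminorms $\|x\|_q=\sum_{n\leq q}|x_n|$. It holds with $q=r^2$ in $H(\mathbb C)$, viewed as a space of Taylor coefficients with the norms $\|x\|_q=\sum_n|x_n|q^n$.
\end{example}

The following is \cite[Theorem 2.7]{FG}, with density added to the conclusion.

\begin{theorem}\label{thm:A}
Let $X$ be a Fr\'echet sequence algebra under coordinatewise multiplication whose basis $(e_n)_n$ has Property A, and let $B_w$ be a weighted backward shift on $X$. Suppose that some increasing sequence $(p_n)_n$ satisfies \eqref{eq:hc} and $|v_{p_n+j}|\to\infty$ for every $j\geq0$. Then $HC(B_w)$ is densely algebrable.
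\end{theorem}

\begin{proof}
By Property A, $c_n^2e_{k_n}\to0$ implies $c_ne_{k_n}\to0$, for any scalars $c_n$ and indices $k_n$. Applying this repeatedly to \eqref{eq:hc}, we obtain that
\begin{equation}\label{eq:theta}
|v_{p_n+j}|^{-\theta}e_{p_n+j}\to0,\qquad j\geq0,
\end{equation}
for $\theta=\frac12,\frac14,\ldots$, and hence for all $\theta>0$ because $|v_{p_n+j}|\geq1$ eventually.

Given $K$ and $y=\sum_{j=0}^sy_je_j$, let $m=\min K$, $N_n=p_n$ and
\[
g_n=\sum_{j=0}^sb_{n,j}\,e_{p_n+j},\qquad\text{where}\quad b_{n,j}^m=\frac{y_jv_j}{v_{p_n+j}}.
\]
Then \eqref{eq:theta} gives condition \ref{ca} of Proposition \ref{prop:crit}. By \eqref{eq:iterate} we have $B_w^{p_n}g_n^m=y$ and, for $k>m$,
\[
B_w^{p_n}g_n^k=\sum_{j=0}^sb_{n,j}^{k-m}y_je_j\to0,
\]
since $b_{n,j}\to0$. This is \ref{cb}. If $h\in\varphi$ and $n$ is large, then $hg_n=0$ and $B_w^{p_n}h=0$, which gives \ref{cc}.
\end{proof}

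In $\ell^p$, $c_0$ and $H(\mathbb C)$ we have $\|e_n\|_1=1$, so that \eqref{eq:hc} forces $|v_{p_n+j}|\to\infty$. In $\omega$, condition \eqref{eq:hc} is automatic. With Lemma \ref{lem:hc} we thus recover \cite[Corollaries 2.8--2.10]{FG}.

\begin{corollary}
Under coordinatewise multiplication, $HC(B_w)$ is densely algebrable for every hypercyclic weighted backward shift on $\ell^p$, $1\leq p<\infty$, on $c_0$ or on $H(\mathbb C)$, and for every weighted backward shift on $\omega$ with $|v_n|\to\infty$.
\end{corollary}

\section{Sequence algebras under the Cauchy product}\label{cauchy}

We now identify sequences with formal power series, so that $e_n=z^n$ and $\varphi$ is the algebra of polynomials. Property B of \cite[Definition 3.2]{FG} consists of three conditions. We need only the second one, which also underlies the regular algebras of \cite{BCP}.

\begin{definition}
The basis $(z^n)_n$ has \emph{Property $B_0$} if for every $r\geq1$ there are $q\geq r$ and $C>0$ such that
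\begin{equation}\label{eq:B}
\|z^n\|_r\,\|z^k\|_r\leq C\|z^{n+k}\|_q,\qquad n,k\geq0.
\end{equation}
\end{definition}

Since the seminorms increase, requiring $q\geq r$ is no restriction.

\begin{example}
With the seminorms of Example \ref{ex:A}, the spaces $\ell^1$, $H(\mathbb C)$ and $\omega$ are Fr\'echet sequence algebras under the Cauchy product. Property $B_0$ holds with $q=r$ in the first two and with $q=2r$ in the third.
\end{example}

This property allows us to take roots of null sequences of monomials.

\begin{lemma}\label{lem:root}
Assume Property $B_0$, and fix $m\geq1$ and $i\geq0$. If scalars $b_n$ and integers $\gamma_n\geq i$ satisfy $b_n^mz^{m\gamma_n}\to0$, then $b_nz^{\gamma_n-i}\to0$.
\end{lemma}

\begin{proof}
Let $r$ be any index large enough that $\|z^{mi}\|_r>0$. Applying \eqref{eq:B} $m$ times, we find $q$ and $C$, independent of $n$, such that
\[
\|b_nz^{\gamma_n-i}\|_r^m\,\|z^{mi}\|_r\leq C\|b_n^mz^{m\gamma_n}\|_q\to0.\qedhere
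\]
\end{proof}

The next theorem contains \cite[Theorem 3.6]{FG}, where the full Property B is assumed and $B_w$ is mixing, hence hypercyclic by Birkhoff's transitivity theorem. It also contains \cite[Theorem 1.3]{BCP}.

\begin{theorem}\label{thm:B}
Let $X$ be a Fr\'echet sequence algebra under the Cauchy product whose basis $(z^n)_n$ has Property $B_0$, and let $B_w$ be a hypercyclic weighted backward shift on $X$. Then $HC(B_w)$ is densely algebrable.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:crit} to $T=B_w$ with $m=\max K$. Let $y=\sum_{j=0}^sy_jz^j$ with $y_s\neq0$. One of the numbers $p_n,\ldots,p_n+m-1$ in Lemma \ref{lem:hc} is a multiple of $m$. So there is a sequence of integers $\gamma>s$, tending to infinity, along which
\begin{equation}\label{eq:null}
v_{m\gamma}^{-1}z^{m\gamma}\to0.
\end{equation}
All limits below are taken along this sequence, whose index we suppress. Put
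\[
N=m\gamma-s,\qquad a_i=y_{s-i}v_{s-i},\qquad\lambda_i=\frac{v_{m\gamma}}{v_{m\gamma-i}}\qquad(0\leq i\leq s).
\]
The $a_i$ do not depend on $\gamma$, and $a_0\neq0$, $\lambda_0=1$. By \eqref{eq:iterate}, the polynomial
\[
f=v_{m\gamma}^{-1}\sum_{i=0}^sa_i\lambda_i\,z^{m\gamma-i}
\]
satisfies $T^Nf=y$.

We take an $m$-th root of $f$, starting from its leading term. Fix a root $a_0^{1/m}$. The binomial series gives a formal power series
\[
\sum_{i\geq0}c_it^i=a_0^{1/m}\sum_{l\geq0}\binom{1/m}{l}\Big(\sum_{i=1}^s\frac{a_i}{a_0}\lambda_it^i\Big)^l
\]
whose $m$-th power is $\sum_{i=0}^sa_i\lambda_it^i$. Only the terms with $l\leq i$ contribute to $c_i$, so that $c_i=Q_i(\lambda_1,\ldots,\lambda_s)$ for a polynomial $Q_i$ that does not depend on $\gamma$. With any choice of the root $v_{m\gamma}^{-1/m}$, let
\[
g=v_{m\gamma}^{-1/m}\sum_{i=0}^sc_i\,z^{\gamma-i}.
\]

Conditions \ref{cb} and \ref{cc} are a matter of degrees, since $T^N$ annihilates all polynomials of degree less than $N$. We have
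\[
\Big(\sum_{i=0}^sc_it^i\Big)^m\equiv\sum_{i=0}^sa_i\lambda_it^i\pmod{t^{s+1}}.
\]
Setting $t=1/z$, we see that $g^m-f$ has degree less than $m\gamma-s=N$. Hence $T^Ng^m=y$. If $h\in\varphi$ and $0\leq k<m$, then
\[
\deg(hg^k)\leq\deg h+(m-1)\gamma<N
\]
for large $\gamma$, and so $T^N(hg^k)=0$. This proves \ref{cc} and, for $h=1$, the rest of \ref{cb}.

It remains to prove \ref{ca}. For $1\leq j\leq s$, the map $R_jx=z^j\,T^jx$ is a continuous operator on $X$, and $R_jz^{m\gamma}=\lambda_jz^{m\gamma}$ by \eqref{eq:iterate}. Therefore $M_i=Q_i(R_1,\ldots,R_s)$, with the factors in any fixed order, is a continuous operator that does not depend on $\gamma$ and satisfies $M_iz^{m\gamma}=c_iz^{m\gamma}$. By \eqref{eq:null},
\[
\big(v_{m\gamma}^{-1/m}c_i\big)^mz^{m\gamma}=M_i^m\big(v_{m\gamma}^{-1}z^{m\gamma}\big)\to0.
\]
Lemma \ref{lem:root} now shows that each of the $s+1$ terms of $g$ tends to zero.
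\end{proof}

The proof uses hypercyclicity only through \eqref{eq:hc}, which holds for every weight when $X=\omega$. We thus obtain the following, which includes \cite[Corollaries 3.7--3.9]{FG}.

\begin{corollary}
Under the Cauchy product, $HC(B_w)$ is densely algebrable for every hypercyclic weighted backward shift on $\ell^1$ or on $H(\mathbb C)$, and for every weighted backward shift on $\omega$. Examples are the Rolewicz operators on $\ell^1$, where $w_n=\lambda$ with $|\lambda|>1$, and the MacLane operator $D$ on $H(\mathbb C)$, where $w_n=n$.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{ACPS} R. M. Aron, J. A. Conejero, A. Peris and J. B. Seoane-Sep\'ulveda, \emph{Powers of hypercyclic functions for some classical hypercyclic operators}, Integral Equations Operator Theory \textbf{58} (2007), 591--596.

\bibitem{BCP} F. Bayart, F. Costa J\'unior and D. Papathanasiou, \emph{Baire theorem and hypercyclic algebras}, Adv. Math. \textbf{376} (2021), 107419; arXiv:1910.05000.

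\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge University Press, Cambridge, 2009.

\bibitem{BCoP} J. B\`es, J. A. Conejero and D. Papathanasiou, \emph{Convolution operators supporting hypercyclic algebras}, J. Math. Anal. Appl. \textbf{445} (2017), 1232--1238.

\bibitem{BP} J. B\`es and D. Papathanasiou, \emph{Algebrable sets of hypercyclic vectors for convolution operators}, Israel J. Math. \textbf{238} (2020), 91--119; arXiv:1706.08651.

\bibitem{CWZ} X. Chen, W. Wang and Z.-H. Zhou, \emph{Hypercyclic algebras for weighted double shifts}, preprint (2026), arXiv:2611.15559.

\bibitem{FG} J. Falc\'o and K.-G. Grosse-Erdmann, \emph{Algebrability of the set of hypercyclic vectors for backward shift operators}, Adv. Math. \textbf{366} (2020), 107082; arXiv:1807.04544.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris Manguillot, \emph{Linear chaos}, Springer, London, 2011.

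\bibitem{Sh} S. Shkarin, \emph{On the set of hypercyclic vectors for the differentiation operator}, Israel J. Math. \textbf{180} (2010), 271--283.

\end{thebibliography}

\end{document}
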